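# Knizhnik–Zamolodchikov and Dynamical Equations for Pairs of ADE Root Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every pair of simply laced root systems we attach Knizhnik–Zamolodchikov (KZ) and dynamical equations of three kinds: rational differential, trigonometric differential, and rational difference. We prove that they are compatible. Transposing the pair exchanges the KZ and dynamical equations. When one root system has type $A$, the equations contain the usual ones for the Lie algebra of the other. Thus the duality known for $(\mathfrak{gl}_k,\mathfrak{gl}_n)$ extends to all $ADE$ pairs, including $(E_8,E_8)$.

## Introduction

The KZ equations of a simple Lie algebra $\mathfrak g$ govern functions of points $z_1,\dots,z_n$ with values in a tensor product of $\mathfrak g$-modules. They depend on an element $\lambda$ of the Cartan subalgebra, and in that variable they are accompanied by dynamical equations.

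The rational KZ equations are compatible with the rational dynamical differential (DD) equations [FMTV], which contain the De Concini–Procesi connection. The trigonometric KZ equations are compatible with the dynamical difference (qDD) equations [TV1], [EV]. The rational quantized KZ (qKZ) equations are compatible with the trigonometric DD equations [TV3], [TL2].

Following an observation of Toledano Laredo [TL1], Tarasov and Varchenko [TV2] proved that in all three cases the $(\mathfrak{gl}_k,\mathfrak{gl}_n)$ duality turns the KZ equations of one algebra into the dynamical equations of the other. Later versions treat anticommuting variables [TU], quantum toroidal algebras [FJM], and an orthogonal pair [BM]. Each rests on a dual pair of classical type, and we know of no version for exceptional Lie algebras. There is an evident obstacle. The KZ equations have poles on an arrangement of type $A$ whatever $\mathfrak g$ is, while the DD equations have poles on the root hyperplanes of $\mathfrak g$.

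In this paper we remove the obstacle by letting both arrangements be arbitrary. Let $\Phi,\Psi$ be simply laced root systems. We construct KZ and dynamical operators with $\lambda$ in the span of $\Phi$ and $z$ in the span of $\Psi$. Their coefficients come from the vertex algebra of the tensor product of the two root lattices, and they act on finite-dimensional graded pieces of its modules. The duality becomes the transposition of the pair, so the work lies in proving compatibility.

The rational case is short. The trigonometric operators commute only after one adjoins free bosons, whose level is fixed by the order of the finite subgroup of $SL_2$ of type $\Psi$. The difference operators need an $R$-matrix that is the exponential of local integrals. It exists because a certain operator product expansion closes, and this happens at the same level of the boson.

Several ingredients have precedents. Coset Virasoro vectors [GKO] in lattice vertex algebras were studied in [DLMN] and used for level-rank duality in [JLi], [JLa]. Viewing an $R$-matrix as a reflection operator between two Miura transformations is an idea of [MOk]; see [EP] for the matrix version in type $A$. Other constructions of $R$-matrices for affine $ADE$ algebras are given in [MOk], [AGW]. The passage from $R$-matrices to difference operators along alcove walks is due to Cherednik [C].

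We do not treat non-simply laced systems, the trigonometric difference case, or monodromy.

Section 1 fixes notation. Section 2 concerns the differential operators, Section 3 the $R$-matrices, and Section 4 the difference operators. Section 5 gives the duality and the comparison with known equations. The main results are Theorems 2.1, 2.2, 4.1 and 5.2.

## 1. Basic notation

Let $\Phi\subset\mathfrak h$ and $\Psi\subset\mathfrak h'$ be irreducible simply laced root systems with chosen positive roots. Roots have square length $2$, and $\alpha(v)=(\alpha,v)$. Let $\mathfrak g,\mathfrak g'$ be the Lie algebras, $Q,Q'$ the root lattices, and $P,P'$ the weight lattices. The letters $\alpha,v$ refer to $\Phi,\mathfrak h$, and $\beta,u$ refer to $\Psi,\mathfrak h'$.

Let $r$, $h$, $\theta$ be the rank, Coxeter number and highest root of $\Psi$, and put $\ell=h+2$. Define $N,m_1,m_2$ by the table.

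| $\Psi$ | $A_{n-1}$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $N$ | $n$ | $4(n-2)$ | $24$ | $48$ | $120$ |
| $m_1,m_2$ | $2,\ n$ | $4,\ 2n-4$ | $6,\ 8$ | $8,\ 12$ | $12,\ 20$ |

Here $N$ is the order of the corresponding subgroup of $SL_2$, and $m_1,m_2$ are Vogel's parameters. By inspection,
$$m_1+m_2=\ell,\qquad m_1m_2=2N,\qquad (r-1)N=h(h-2).\tag{1.1}$$
We write $\Omega=\sum_i x_i\otimes x^i$ for the Casimir tensor of $\mathfrak g$ or $\mathfrak g'$. We need two facts.

(a) On the invariant line in $S^2\mathfrak g'$, the tensor $\Omega$ acts by $-2h$. On the remaining summands, apart from the one of highest weight $2\theta$, its eigenvalues lie in $\{-m_1,-m_2\}$ [LM].

(b) $\Lambda^2\mathfrak g'$ is the direct sum of $\mathfrak g'$ and modules of highest weights $2\theta-\beta$, with $\beta$ simple and $(\theta,\beta)=1$ [Ko].

For vertex algebras we follow [Ka]. We write $ab=a_{(-1)}b$, and $\partial$ is the translation operator. Vectors $a,b$ *commute* if $a_{(j)}b=0$ for all $j\ge0$. The class of $a$ modulo the image of $\partial$ is denoted by $\int a$. These classes form a Lie algebra with bracket $[\int a,\int b]=\int a_{(0)}b$, which acts on the vertex algebra by the derivations $a_{(0)}$.

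On a graded module, Zhu's change of variable [Z] gives operators $a[m]$, lowering the degree by $m$, such that
$$[a[m],b[n]]=\sum_{j\ge0}\frac{m^j}{j!}\,(a_{(j)}b)[m+n],\qquad (\partial a)[m]=-m\,a[m].$$
For Virasoro primary vectors these are the usual modes. For a symmetrized product of two currents they differ from the usual modes by a constant. We let $\int a$ act on modules by $a[0]$.

**Lemma 1.1.** *Consider a vertex algebra with conformal vector $\omega$, in which $\partial$ is injective in positive weights. If $a$ has weight $m\ge2$ and $a_{(0)}\omega=0$, then $\int a=0$.*

*Proof.* Skew-symmetry gives $a_{(0)}\omega=\partial\big((m-1)a-\partial c\big)$ for some $c$. ∎

Choose a bilinear form $b$ on $Q$ with $b(\alpha,\alpha)=(\alpha,\alpha)/2$ for all $\alpha\in Q$, and likewise $b'$ on $Q'$. Let $V_Q$ be the lattice vertex algebra with cocycle $(-1)^b$ and lattice vectors $e_\alpha$. Its weight one subspace is $\mathfrak g$, acting at level one. The root vectors $E_\alpha=e_\alpha$ and $F_\alpha=-e_{-\alpha}$, $\alpha>0$, are dual to each other. The same notation is used for $V_{Q'}$.

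Let $V_{\Phi,\Psi}$ be the vertex algebra of the lattice $L=Q\otimes Q'$ with the cocycle
$$(\alpha\otimes\beta,\ \alpha'\otimes\beta')\mapsto(-1)^{b(\alpha,\alpha')(\beta,\beta')}.$$
It contains the currents $v\otimes u$ and the weight two vectors $e_{\alpha\otimes\beta}$. With orthonormal bases $v_a$ of $\mathfrak h$ and $u_c$ of $\mathfrak h'$, set
$$t_\beta=\frac12\sum_a(v_a\otimes\beta)^2+\sum_{\alpha\in\Phi}e_{\alpha\otimes\beta},\qquad
s_\alpha=\frac12\sum_c(\alpha\otimes u_c)^2-\sum_{\beta\in\Psi}e_{\alpha\otimes\beta}.$$

Let $B$ be the bilinear form on $L$ with $B(\alpha\otimes\beta,\alpha'\otimes\beta')=b(\alpha,\alpha')\,b'(\beta',\beta)$. The cocycles of $V_{\Phi,\Psi}$ and $V_{\Psi,\Phi}$ differ by the coboundary of $\xi\mapsto(-1)^{B(\xi,\xi)}$. Hence there is an isomorphism
$$\chi:V_{\Phi,\Psi}\to V_{\Psi,\Phi},\qquad v\otimes u\mapsto u\otimes v,\qquad e_{\alpha\otimes\beta}\mapsto-e_{\beta\otimes\alpha}.$$
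It sends $t_\beta$ to $s_\beta$ and $s_\alpha$ to $t_\alpha$.

A subsystem $A_{n-1}=\{\varepsilon_i-\varepsilon_j\}$ of $\Psi$ gives a lattice subalgebra of $V_{\Phi,\Psi}$, and this subalgebra embeds in $V_Q^{\otimes n}$. For $\beta=\varepsilon_i-\varepsilon_j$,
$$e_{\alpha\otimes\beta}=e_\alpha^{(i)}e_{-\alpha}^{(j)},\qquad t_\beta=\omega^{(i)}+\omega^{(j)}-\Omega^{(ij)}.\tag{1.2}$$
Superscripts indicate tensor factors, $\omega$ is the conformal vector, and $\Omega^{(ij)}$ is read as a sum of products of currents. Through $\chi$, a subsystem $A_{k-1}$ of $\Phi$ gives a subalgebra that embeds in $V_{Q'}^{\otimes k}$. For $\alpha=\varepsilon_a-\varepsilon_b$,
$$e_{\alpha\otimes\beta}=-e_\beta^{(a)}e_{-\beta}^{(b)},\qquad s_\alpha=\omega^{(a)}+\omega^{(b)}-\Omega^{(ab)}.\tag{1.3}$$

Take $k=2$ and $\alpha=\varepsilon_1-\varepsilon_2$. The diagonal currents $p_x=x^{(1)}+x^{(2)}$, $x\in\mathfrak g'$, have level two. Let $K_\alpha$ be their commutant in $V_{Q'}^{\otimes2}$. It commutes with the diagonal Cartan currents, so it lies in the subalgebra $V_{\alpha\otimes Q'}$ of $V_{\Phi,\Psi}$. Its conformal vector is $s_\alpha/\ell$ [GKO].

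**Lemma 1.2.** *The algebra $K_\alpha$ commutes with:*

1. *$v\otimes u$ for $v\perp\alpha$, and $e_{\alpha'\otimes\beta}$ for $\alpha'\perp\alpha$;*
2. *$e_{\alpha'\otimes\beta}+e_{(\alpha'+\alpha)\otimes\beta}$ for $(\alpha,\alpha')=-1$;*
3. *all $t_\beta$.*

*Proof.* The first claim is clear. For the second, use (1.3) with $\alpha'=\varepsilon_2-\varepsilon_3$. The vector in question is $-p_{e_\beta}\,e_{-\beta}^{(3)}$.

Modulo vectors built from those in the first two claims, $t_\beta$ with $\beta>0$ equals
$$\tfrac14(\alpha\otimes\beta)^2+e_{\alpha\otimes\beta}+e_{-\alpha\otimes\beta}=\tfrac12\big(p_{E_\beta}p_{F_\beta}+p_{F_\beta}p_{E_\beta}\big)-\tfrac14p_\beta^2 .$$
This involves only diagonal currents. ∎

Let $\mathcal F$ be the Heisenberg vertex algebra generated by currents $\varphi_v$, $v\in\mathfrak h$, with
$$(\varphi_v)_{(1)}\varphi_{v'}=-\frac N4\,(v,v').\tag{1.4}$$
Put $\varphi\cdot u=\sum_a\varphi_{v_a}(v_a\otimes u)$. Throughout, $M=V_{\mu+L}\otimes\mathcal F$, where $\mu\in P\otimes P'$ and $V_{\mu+L}$ is the corresponding irreducible $V_{\Phi,\Psi}$-module. The graded pieces of $M$ are finite-dimensional, and every $\int a$ preserves them.

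## 2. Knizhnik–Zamolodchikov and differential dynamical operators

Fix $\kappa\neq0$. We consider $M$-valued functions of $z\in\mathfrak h'$ and $\lambda\in\mathfrak h$. The *rational KZ operators* and the *rational DD operators* of the pair $(\Phi,\Psi)$ are
$$\nabla_u=\kappa\,\partial^z_u-\int\lambda\otimes u+\sum_{\beta>0}\frac{\beta(u)}{\beta(z)}\int t_\beta,\qquad
D_v=\kappa\,\partial^\lambda_v-\int v\otimes z-\sum_{\alpha>0}\frac{\alpha(v)}{\alpha(\lambda)}\int s_\alpha .$$

**Theorem 2.1.** *All the operators $\nabla_u$ and $D_v$ commute.*

*Proof.* They are the components of $\kappa d-dH-\eta$, where $H=\int\lambda\otimes z$ and
$$\eta=\sum_{\alpha>0}d\log\alpha(\lambda)\int s_\alpha-\sum_{\beta>0}d\log\beta(z)\int t_\beta .$$
Both forms are closed, and $dH\wedge dH=0$.

The quadratic Heisenberg terms of $\eta$ commute with $H$. The other terms add up to
$$-\sum_{\alpha,\beta>0}d\log\big(\alpha(\lambda)\beta(z)\big)\int(e_{\alpha\otimes\beta}+e_{-\alpha\otimes\beta}).$$
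Since $[H,\int e_{\pm\alpha\otimes\beta}]=\pm\alpha(\lambda)\beta(z)\int e_{\pm\alpha\otimes\beta}$, the bracket of $dH$ with $\eta$ vanishes.

It remains to show $\eta\wedge\eta=0$. By Lemma 1.2, $s_\alpha$ commutes with all $t_\beta$, and with $s_{\alpha'}$ for $\alpha'\perp\alpha$. For a subsystem $A_2\subset\Phi$, formula (1.3) gives
$$s_{12}+s_{13}+s_{23}=(h+3)\big(\omega^{(1)}+\omega^{(2)}+\omega^{(3)}-\omega_{\rm diag}\big),$$
where $\omega_{\rm diag}$ is the Sugawara vector of the diagonal currents. Each $s_{ab}$ commutes with $\omega_{\rm diag}$, and the integral of the total conformal vector is central. So $\int s_{ab}$ commutes with $\int(s_{12}+s_{13}+s_{23})$. These are the flatness relations for the first sum in $\eta$. The relations for the second sum follow by applying $\chi$. ∎

Let $f(x)=\frac12\coth(x/2)$ and
$$a_\beta=f(\beta(z))\,t_\beta+\frac12\sum_{\alpha>0}(e_{\alpha\otimes\beta}-e_{-\alpha\otimes\beta}),$$
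so that $a_{-\beta}=-a_\beta$. The *trigonometric KZ operators* are
$$\widehat\nabla_u=\kappa\,\partial^z_u-\int(\lambda\otimes u+\varphi\cdot u)+\sum_{\beta>0}\beta(u)\int a_\beta .$$

**Theorem 2.2.** *The operators $\widehat\nabla_u$ commute.*

*Proof.* The connection form is closed, so only brackets contribute to $[\widehat\nabla_u,\widehat\nabla_{u'}]$.

The bracket of $\int(\lambda\otimes u+\varphi\cdot u)$ with $\int a_\beta$ is linear in $u$ and vanishes when $\beta(u)=0$. It is therefore proportional to $\beta(u)$, and all such terms cancel after antisymmetrization in $u,u'$. Define the skew form
$$\Theta(u,u')=\sum_a\int\partial(v_a\otimes u)\,(v_a\otimes u').$$
By (1.4),
$$\Big[\int\varphi\cdot u,\ \int\varphi\cdot u'\Big]=-\frac N4\,\Theta(u,u').\tag{2.1}$$

The vectors $a_\beta,a_{\beta'}$ commute for orthogonal roots. Consider a subsystem $A_2\subset\Psi$, and put $\beta=\varepsilon_1-\varepsilon_2$, $\beta'=\varepsilon_2-\varepsilon_3$. Its contribution is $(\beta\wedge\beta',\,u\wedge u')\,C$, where
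$$C=\Big[\int a_{12},\int a_{13}\Big]+\Big[\int a_{12},\int a_{23}\Big]+\Big[\int a_{13},\int a_{23}\Big].$$
Let $J$ be the skew operator on $\mathfrak g$ with $J\mathfrak h=0$, $JE_\alpha=-\frac12E_\alpha$ and $JF_\alpha=\frac12F_\alpha$. By (1.2),
$$a_{ij}=f_{ij}\,(\omega^{(i)}+\omega^{(j)})-r_{ij},\qquad r_{ij}=\sum_c x_c^{(i)}\big((f_{ij}+J)x^c\big)^{(j)},$$
where $f_{ij}=f((\varepsilon_i-\varepsilon_j)(z))$. The tensor $r_{ij}$ is the standard trigonometric $r$-matrix.

We compute $C$ from
$$(x^{(1)}y^{(2)})_{(0)}(x'^{(1)}y'^{(3)})=[x,x']^{(1)}y^{(2)}y'^{(3)}+(x,x')\,\partial y^{(2)}\,y'^{(3)},$$
and from the fact that $\omega^{(i)}_{(0)}$ differentiates the $i$-th factor. The cubic terms vanish by the classical Yang–Baxter equation. The quadratic terms in the factors $2,3$ equal $\sum_c\int\partial x_c^{(2)}(Ax^c)^{(3)}$, where
$$A=(f_{12}-J)(f_{13}+J)+(f_{13}-f_{12})(f_{23}+J)=\tfrac14-J^2 .$$
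Here we used $f_{13}(f_{12}+f_{23})=f_{12}f_{23}+\frac14$. Thus $A$ is $\frac14$ times the projection onto $\mathfrak h$. Since $C$ is invariant under cyclic permutations, $C=\frac14\Theta(\beta,\beta')$.

Suppose $r\ge2$. The sum over all $A_2$ subsystems of the operators $\xi\mapsto(\beta\wedge\beta',\xi)\,\beta\wedge\beta'$ on $\Lambda^2\mathfrak h'$ commutes with the Weyl group. Since $\Lambda^2\mathfrak h'$ is irreducible, this sum is a scalar. Each root has product $-1$ with $2h-4$ roots, so there are $rh(h-2)/6$ subsystems. As $|\beta\wedge\beta'|^2=3$, taking the trace shows that the scalar is $h(h-2)/(r-1)=N$.

The subsystems therefore contribute $\frac N4\Theta(u,u')$, which cancels (2.1). For $r=1$ there is nothing to prove. ∎

## 3. Rational $R$-matrices

Fix $\alpha\in\Phi$, and write $s=s_\alpha$ and $\varphi=\varphi_\alpha$. Then $\varphi_{(1)}\varphi=-N/2$. Let $\mathcal F_\alpha$ be the algebra generated by $\varphi$, and put
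$$U=V_{Q'}\otimes V_{Q'}\otimes\mathcal F_\alpha,\qquad K=K_\alpha\otimes\mathcal F_\alpha,\qquad d_x=x^{(1)}-x^{(2)}\quad(x\in\mathfrak g').$$
The affine algebra $\widehat{\mathfrak g}'$ acts on $U$ through the currents $p_x$. This module is integrable of level two and completely reducible. In this section, *primary* means annihilated by the positive modes of the $p_x$.

A direct computation gives
$$s_{(0)}d_x=2\,\partial d_x+2\Lambda_x,\qquad s_{(1)}d_x=2d_x,\qquad s_{(j)}d_x=0\quad(j\ge2),$$
where $\Lambda_x=\sum_i[x,x_i]^{(1)}(x^i)^{(2)}$. For $u\in\mathfrak h'$ we have $d_u=\alpha\otimes u$ and $\Lambda_u=\sum_{\beta\in\Psi}\beta(u)\,e_{\alpha\otimes\beta}$. Define
$$G^\pm_x=\varphi\,d_x\mp\tfrac12\,s_{(0)}d_x,\qquad T^\pm=\frac s\ell-\frac{\varphi^2\mp2\,\partial\varphi}{N}.$$
The $G^\pm_x$ are primary and transform in the adjoint representation. The $T^\pm$ are Virasoro vectors in $K$. For either sign,
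$$T_{(0)}G_x=\partial G_x-\frac1\ell\sum_ip_{x_i}G_{[x^i,x]},\qquad T_{(1)}G_x=\Big(1+\frac2\ell\Big)G_x,\qquad T_{(j)}G_x=0\quad(j\ge2).\tag{3.1}$$
For $j=2$ the two summands of $G_x^\pm$ contribute $\pm2d_x$ and $\mp2d_x$.

Let $\iota$ be the automorphism of $U$ that flips the two lattice factors and changes the sign of $\varphi$. It fixes the $p_x$ and exchanges $G^+,T^+$ with $G^-,T^-$.

**Proposition 3.1.** *For $j\ge0$, the vector $(G^+_x)_{(j)}G^+_y$ lies in the $\widehat{\mathfrak g}'$-submodule $U'$ generated by $1$, $T^+$ and $\partial T^+$.*

*Proof.* Omit the superscript $+$. We first compute in $\bar U=U/\widehat{\mathfrak g}'_{<0}U$. Every highest weight $\nu$ of the $\mathfrak g'$-module $\bar U$ satisfies $(\nu,\theta)\le2$.

Let $a_x,b_y$ be primary families in the adjoint representation. Denote by $\langle a,b\rangle$ the $\mathfrak g'$-map $\mathfrak g'\otimes\mathfrak g'\to\bar U((w))$ that sends $x\otimes y$ to the class of $Y(a_x,w)b_y$. Put $S=s_{(0)}$ and $\mathcal D=\ell\,\partial_w-\Omega/w$, where $\Omega$ acts on the argument $x\otimes y$.

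On $V_{Q'}^{\otimes2}$ we have $S=\ell\,(\partial-L_{-1}^{\rm Sug})$. For families in $V_{Q'}^{\otimes2}$, the usual derivation of the KZ equation therefore gives $\langle Sa,b\rangle=\mathcal D\langle a,b\rangle$. Since $S$ is a derivation, also $\langle a,Sb\rangle=(S-\mathcal D)\langle a,b\rangle$. With $F=\langle d,d\rangle$ and $\varphi(w)=e^{w\partial}\varphi$, we obtain
$$\langle G,G\rangle=\Big(-\frac{N}{2w^2}+\varphi(w)\varphi-\frac12\varphi(w)(S-\mathcal D)-\frac12\varphi\,\mathcal D+\frac14\mathcal D(S-\mathcal D)\Big)F.\tag{3.2}$$
Moreover,
$$F=2(x,y)\,w^{-2}+F_0+F_1w+O(w^2),$$
where $F_0$ and $F_1$ are the classes of $(d_x)_{(-1)}d_y$ and $(d_x)_{(-2)}d_y$. We examine the summands of $\mathfrak g'\otimes\mathfrak g'$ in turn.

*The exterior square.* The map $F_0$ is symmetric, because its skew part is the class of $\partial p_{[x,y]}$. The summands of highest weight $2\theta-\beta$ in (b) are killed by $F$, since $(2\theta-\beta,\theta)=3$.

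The copy of $\mathfrak g'$ is generated by the vectors $\sum_{\beta>0}\beta(u)\,E_\beta\wedge F_\beta$. To see that $F_1$ kills it, it is enough to treat $\mathfrak g'=\mathfrak{sl}_2$. There $V_{Q'}^{\otimes2}$ is the sum of two irreducible modules over $\widehat{\mathfrak{sl}}_2$ and the coset Virasoro algebra [GKO]. One is generated by $1$ and is even under the flip. The other is generated by the $d_x$ and is odd. Hence $\mathfrak{sl}_2$ acts trivially on the even part of the coinvariants. The map $F_1$ takes even values, so it kills $\Lambda^2\mathfrak{sl}_2$.

Thus $F=O(w^2)$ on $\Lambda^2\mathfrak g'$, and (3.2) has no pole there.

*The nontrivial summands of the symmetric square.* The summand of highest weight $2\theta$ is killed by $F$. On the others, $\Omega=-m$ with $m\in\{m_1,m_2\}$, and $F=F_0+O(w)$. Then (3.2) is $O(w^{-2})$, and by (1.1) the coefficient of $w^{-2}$ is
$$\Big(-\frac N2-\frac{m(m-\ell)}4\Big)F_0=\Big(-\frac N2+\frac{m_1m_2}4\Big)F_0=0 .$$

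*The invariant line.* We have
$$\sum_i(d_{x_i}d_{x^i}+p_{x_i}p_{x^i})=4(h+1)(\omega^{(1)}+\omega^{(2)}).$$
In $\bar U$, the vector $\omega^{(1)}+\omega^{(2)}$ equals $s/\ell$. Since $\dim\mathfrak g'=r(h+1)$, on the tensor $\Omega/\dim\mathfrak g'$ we get
$$F=2w^{-2}+\frac{4s}{r\ell}+O(w).$$
Here $\Omega$ acts by $-2h$, so $\mathcal Dw^{-2}=-4w^{-3}$ and $\mathcal D^21=2h(h-2)w^{-2}$. In (3.2), the coefficient of $w^{-4}$ is a multiple of $1$, and that of $w^{-3}$ is zero. By (1.1), the coefficient of $w^{-2}$ is
$$2\varphi^2-4\,\partial\varphi-\big(N+h(h-2)\big)\frac{2s}{r\ell}=-2NT .$$

On the whole symmetric square, skew-symmetry now shows that the coefficient of $w^{-1}$ is $\frac12\partial$ applied to that of $w^{-2}$.

We have proved that $(G_x)_{(j)}G_y\in U'+\widehat{\mathfrak g}'_{<0}U$ for all $j\ge0$. Now use descending induction on $j$. For $m>0$,
$$(p_{x'})_{(m)}(G_x)_{(j)}G_y=(G_{[x',x]})_{(j+m)}G_y\in U'.$$
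So the class of $(G_x)_{(j)}G_y$ in $U/U'$ is primary and lies in $\widehat{\mathfrak g}'_{<0}(U/U')$. By complete reducibility it is zero. ∎

The substitution $\varphi\mapsto\varphi+t$ is an automorphism of $U$. Denote the images of $G_x^\pm,T^\pm$ by $G_x^\pm(t),T^\pm(t)$.

**Theorem 3.2.** *There are vectors $\rho_j\in K$ of weight $j+1$, for $j\ge1$, such that*
$$R_\alpha(t)=\exp\sum_{j\ge1}t^{-j}\int\rho_j,$$
*acting on $U((t^{-1}))$, sends $G^+_x(t)$ to $G^-_x(t)$ and $T^+(t)$ to $T^-(t)$.*

*Proof.* Put $\tau=1/t$, and give $\tau$ weight $-1$. The vectors
$$\tilde d^\pm_x=\tau\,G^\pm_x(t)=d_x+\tau G^\pm_x,\qquad
\tilde\varphi^\pm=-\frac\tau2\big(NT^\pm(t)+t^2\big)=\varphi-\frac N2\,\tau\,T^\pm$$
have weight one. They deform the currents $d_x,\varphi$, and have the same nonnegative products with the $p_x$ as those currents do.

By Proposition 3.1, formula (3.1) and the Virasoro relations, every nonnegative product of two of them has the form
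$$c(\tau)+\tau\,l(\tilde d^\pm,\tilde\varphi^\pm).\tag{3.3}$$
Here $c(\tau)$ is a polynomial in $\tau$ with coefficients in the algebra generated by the $p_x$. The expression $l$ is linear, with coefficients built from $\partial$ and the modes of the $p_x$. Because of $\iota$, we can take the same $c$ and $l$ for both signs.

Suppose that $\sigma$ is an exponential of the required form, and that for $g=d_x$ and $g=\varphi$,
$$\sigma(\tilde g^+)=\tilde g^-+\tau^j\delta(g)+O(\tau^{j+1}).$$
For $j=1$ this holds with $\sigma=1$. The vectors $\delta(g)$ have weight $j+1$. Set $\delta(p_x)=0$.

Since $\sigma$ fixes the $p_x$, both families $\sigma(\tilde g^+)$ and $\tilde g^-$ satisfy (3.3). Compare the terms of order $\tau^j$. We find that the vectors $g+\epsilon\,\delta(g)$ in $U[\epsilon]/(\epsilon^2)$, for $g=p_x,d_x,\varphi$, satisfy the current algebra relations of $p_x,d_x,\varphi$.

Let $\omega+\epsilon\omega'$ be the Sugawara vector built from these currents, where $\omega$ is the conformal vector of $U$. Its zeroth and first products with $g+\epsilon\delta(g)$ are $\partial(g+\epsilon\delta(g))$ and $g+\epsilon\delta(g)$. Hence
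$$\omega'_{(0)}g=0,\qquad \omega'_{(1)}g=-j\,\delta(g).$$
The difference between $\omega+\epsilon\omega'$ and the Sugawara vector of the $p_x$ commutes with the $p_x$. These currents are undeformed, so $\omega'\in K$.

The currents generate $U$, so $\omega'_{(0)}=0$. Lemma 1.1 applied to $K$ gives $\omega'=j\,\partial\rho$ with $\rho\in K$ of weight $j+1$. Then $\delta(g)=\rho_{(0)}g$. Replacing $\sigma$ by $\exp(-\tau^j\int\rho)\,\sigma$ raises $j$ by one, and the Campbell–Hausdorff formula preserves the required form. ∎

Since $K\subset V_{\Phi,\Psi}\otimes\mathcal F$, the series $R_\alpha(t)$ acts on this algebra and on $M$.

**Lemma 3.3.** *Let $B$ be a linear combination of integrals of the $t_\beta$ and of the weight two vectors in parts 1 and 2 of Lemma 1.2. Put*
$$X^\pm=\int\Big(\lambda\otimes u+\varphi\cdot u\mp\frac12\sum_{\beta\in\Psi}\beta(u)\,e_{\alpha\otimes\beta}\Big)+B .$$
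*Then $R_\alpha(\alpha(\lambda))\,X^+=X^-R_\alpha(\alpha(\lambda))$.*

*Proof.* Choose an orthonormal basis of $\mathfrak h$ containing $\alpha/\sqrt2$. By Lemma 1.2, $X^\pm$ is the sum of $\frac12\int G^\pm_u(\alpha(\lambda))$ and an element that commutes with $K$ and does not depend on the sign. ∎

**Theorem 3.4.** *The series $R_\alpha$ and $R_{\alpha'}$ commute if $\alpha\perp\alpha'$. If $\alpha,\alpha',\alpha+\alpha'$ are roots, then*
$$R_\alpha(t)\,R_{\alpha+\alpha'}(t+t')\,R_{\alpha'}(t')=R_{\alpha'}(t')\,R_{\alpha+\alpha'}(t+t')\,R_\alpha(t).$$
*Both sides are expanded in $\tau$ after $t,t'$ are replaced by $t/\tau,t'/\tau$.*

*Proof.* The first claim is clear. For the second we may assume $\Phi=A_2$ and work in $V_{Q'}^{\otimes3}\otimes\mathcal F$. Write $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with distinct entries, $\alpha(\lambda)=t$ and $\alpha'(\lambda)=t'$. Let $\varphi_i$ be the current attached to the projection of $\varepsilon_i$ to $\mathfrak h$. Consider the derivation $X_u=\tau^{-1}H_u+P_u+A_u$, where
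$$H_u=\int\sum_i\lambda_iu^{(i)},\qquad P_u=\int\sum_i\varphi_iu^{(i)},\qquad A_u=-\frac12\sum_{\gamma\in\Phi,\,\gamma>0}\ \sum_{\beta\in\Psi}\beta(u)\int e_{\gamma\otimes\beta}.$$
Apply Lemma 3.3 along the two paths from the dominant chamber to the opposite one. Both sides of the equation conjugate $X_u$ to $\tau^{-1}H_u+P_u-A_u$. Hence their ratio $\sigma$ commutes with all $X_u$. It also fixes the diagonal currents $x^{(1)}+x^{(2)}+x^{(3)}$.

Write $\sigma=1+\tau^j\delta+\tau^{j+1}\delta'+\cdots$. Then $\delta$ is a derivation, and
$$[\delta,H_u]=0,\qquad[\delta',H_u]+[\delta,P_u+A_u]=0 .$$
The $H_u$ and the zero modes of the diagonal currents generate the Lie algebra $(\mathfrak g')^{\oplus3}$, so $\delta$ commutes with this algebra. Acting by it on the diagonal currents produces all the currents $x^{(i)}$. Thus $\delta$ kills all $x^{(i)}$, and consequently $\delta(\varphi_i)\in\mathcal F$.

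Take the component of lattice weight zero in the second equation. It reads $[\delta,P_u]=0$. Applied to $e_\beta^{(i)}$, it gives $\beta(u)\,\delta(\varphi_i)\,e_\beta^{(i)}=0$. Hence $\delta=0$, and so $\sigma=1$.

The logarithm of $\sigma$ is a series of integrals of vectors of weight at least two. By Lemma 1.1 these integrals vanish. The equation therefore holds on modules as well. ∎

**Proposition 3.5.** *There is a scalar series $b_\alpha(t)=1+O(t^{-1})$, depending on $M$, such that $R_\alpha(t)/b_\alpha(t)$ acts on every graded piece of $M$ as a rational function of $t$.*

*Proof.* The lattice weights of $M$ project to $\alpha\otimes\mathfrak h'$ as $\frac12\alpha\otimes\eta$, with $\eta$ in a single class $c\in P'/Q'$. So $M$ is a direct sum of irreducible modules over $V_{\alpha\otimes Q'}\otimes\mathcal F_\alpha$, each of which occurs in the $U$-module
$$M_c=V_{c+Q'}\otimes V_{Q'}\otimes\mathcal F_\alpha .$$
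It suffices to treat $M_c$. Its lowest graded piece is an irreducible $\mathfrak g'$-module. On this piece $R_\alpha(t)$ acts by a scalar series, which we take as $b_\alpha(t)$.

Any other graded piece has a basis obtained by applying monomials in the negative modes of $p,d,\varphi$ to lowest vectors. Replace $d,\varphi$ in these monomials by $\tilde d^\pm,\tilde\varphi^\pm$. The resulting vectors are the columns of matrices $C^\pm(\tau)$, polynomial in $\tau$, with $C^\pm(0)=1$. Theorem 3.2 gives $R_\alpha C^+=b_\alpha C^-$. ∎

From now on $R_\alpha(t)$, for $\alpha>0$, denotes this normalized rational function. It equals $1$ at infinity. Lemma 3.3 and Theorem 3.4 remain valid for it.

## 4. Rational difference dynamical operators

The hyperplanes $\alpha=m$, $m\in\mathbb Z$, divide $\mathfrak h_{\mathbb R}$ into alcoves. Let $\mathcal A_0$ be the fundamental alcove. For $y\in\mathfrak h_{\mathbb R}$, put
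$$g_y=\exp\int y\otimes z,\qquad (T_yF)(z;\lambda)=F(z;\lambda+\kappa y).$$
For $\alpha>0$ and $m\in\mathbb Z$, choose $y$ with $\alpha(y)=m$ and set
$$R_{\alpha,m}=g_y\,R_\alpha\big(\alpha(\lambda)-\kappa m\big)\,g_y^{-1}.$$
By Lemma 1.2, this does not depend on $y$.

To a step between adjacent alcoves through the wall $\alpha=m$, assign $R_{\alpha,m}$ if $\alpha$ decreases and $R_{\alpha,m}^{-1}$ if $\alpha$ increases. Let $R_{\mathcal B,\mathcal A}$ be the product along a walk from $\mathcal A$ to $\mathcal B$, with later steps on the left.

This product does not depend on the walk. Indeed, it suffices to go around a face of codimension two. If we choose $y$ in that face for all the factors, the required relation is Theorem 3.4 at $\lambda-\kappa y$, conjugated by $g_y$.

The *qDD operators* of the pair $(\Phi,\Psi)$ are
$$Q_\varpi=R_{\mathcal A_0,\,\mathcal A_0-\varpi}\;g_{-\varpi}\,T_\varpi,\qquad\varpi\in P .$$
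On each graded piece of $M$, their coefficients are rational in $\lambda$ and entire in $z$.

**Theorem 4.1.** *We have $Q_\varpi Q_{\varpi'}=Q_{\varpi+\varpi'}$, and all the operators $Q_\varpi$ and $\widehat\nabla_u$ commute.*

*Proof.* For an alcove $\mathcal A$, let $n_\alpha$ be the integer with $n_\alpha-1<\alpha<n_\alpha$ on $\mathcal A$. Put $c(n,x)=e^{nx}/(e^x-1)-f(x)$ and
$$\widehat\nabla^{\mathcal A}_u=\kappa\,\partial^z_u-\int(\lambda\otimes u+\varphi\cdot u)+\sum_{\beta>0}\beta(u)\int\Big(f(\beta(z))\,t_\beta+\sum_{\alpha\in\Phi}c(n_\alpha,\beta(z))\,e_{\alpha\otimes\beta}\Big).$$
Since $c(1,x)=\frac12$ and $c(0,x)=-\frac12$, we have $\widehat\nabla^{\mathcal A_0}_u=\widehat\nabla_u$. Conjugation by $g_y$ replaces $\lambda$ by $\lambda+\kappa y$ and each $n_\alpha$ by $n_\alpha+\alpha(y)$.

Let $\mathcal A_+$ and $\mathcal A_-$ be adjacent alcoves with common wall $\alpha=m$, where $\alpha>0$ and $\alpha>m$ on $\mathcal A_+$. Conjugate their operators by $g_y^{-1}$ with $\alpha(y)=m$. The pair $(n_\alpha,n_{-\alpha})$ becomes $(1,0)$ for $\mathcal A_+$ and $(0,1)$ for $\mathcal A_-$. The other exponents are the same for the two alcoves.

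If $(\alpha,\alpha')=-1$, then $\alpha'$ takes no integer value in the interior of the common wall. Hence $n_{\alpha'+\alpha}=n_{\alpha'}+m$, and these two exponents become equal after conjugation.

The conjugated operators thus have the form $\kappa\,\partial^z_u-X^\pm$, with $X^\pm$ as in Lemma 3.3 at the point $\lambda-\kappa y$. Therefore $R_{\alpha,m}\widehat\nabla^{\mathcal A_+}_u=\widehat\nabla^{\mathcal A_-}_uR_{\alpha,m}$, and in general
$$R_{\mathcal B,\mathcal A}\,\widehat\nabla^{\mathcal A}_u=\widehat\nabla^{\mathcal B}_u\,R_{\mathcal B,\mathcal A}.$$

Finally, conjugation by $g_{-\varpi}T_\varpi$ sends $\widehat\nabla^{\mathcal A}_u$ to $\widehat\nabla^{\mathcal A-\varpi}_u$, and $R_{\mathcal B,\mathcal A}$ to $R_{\mathcal B-\varpi,\,\mathcal A-\varpi}$. Both claims follow. ∎

## 5. $(\Phi,\Psi)$ duality

Mark the operators of the transposed pair $(\Psi,\Phi)$ by a prime. Evaluate them at $(z',\lambda',\kappa')=(-\lambda,z,-\kappa)$, and transport them by $\chi$. Since $\chi$ exchanges the vectors $t$ and $s$, we have the following statement.

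**Proposition 5.1.** $\nabla_u=-D'_u$ *and* $D_v=\nabla'_v$.

We define the *trigonometric DD operators* and the *qKZ operators* of $(\Phi,\Psi)$ to be the operators $\widehat\nabla'$ and $Q'$. They use the Heisenberg algebra of the transposed pair, and they commute by Theorems 2.2 and 4.1. The next theorem shows that all these names agree with the established ones.

Let $W=W_1\otimes\dots\otimes W_n$, where each $W_i$ is a minuscule or trivial $\mathfrak g$-module. This is the lowest graded piece of a module over $V_Q^{\otimes n}$. By (1.2), each weight subspace $W[\nu]$ lies in a module $M$ for the pair $(\Phi,A_{n-1})$. In the same way, a weight subspace $W'[\nu]$ of a tensor product of $k$ minuscule or trivial $\mathfrak g'$-modules lies in a module $M$ for $(A_{k-1},\Psi)$.

**Theorem 5.2.** *The following hold up to scalar gauge transformations of differential operators and scalar factors in difference operators.*

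1. *Let $\Psi=A_{n-1}$. On $W[\nu]$, the operators $\nabla$, $D$, $\widehat\nabla$, $Q$ are respectively the rational KZ, rational DD, trigonometric KZ and qDD operators of $\mathfrak g$.*
2. *Let $\Phi=A_{k-1}$. On $W'[\nu]$, the same operators are respectively the rational DD, rational KZ, trigonometric DD and qKZ operators of $\mathfrak g'$, up to the sign changes in Proposition 5.1.*

*Proof.* On lowest vectors, the zero mode of a product of two currents involves only their zero modes. In particular $\int\varphi\cdot u$ acts by zero. Put $C_\alpha=\frac12(E_\alpha F_\alpha+F_\alpha E_\alpha)$, acting diagonally.

Let $\Psi=A_{n-1}$. Then $s_\alpha$ is the symmetrized product of the diagonal currents $E_\alpha,F_\alpha$, minus a multiple of the square of the diagonal current $\alpha$. Together with (1.2), this shows that on $W[\nu]$, up to scalar terms,
$$\nabla_u=\kappa\,\partial_u^z-\sum_iu_i\lambda^{(i)}-\sum_{i<j}\frac{u_i-u_j}{z_i-z_j}\,\Omega^{(ij)},$$
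$$D_v=\kappa\,\partial_v^\lambda-\sum_iz_iv^{(i)}-\sum_{\alpha>0}\frac{\alpha(v)}{\alpha(\lambda)}\,C_\alpha,$$
$$\widehat\nabla_u=\kappa\,\partial_u^z-\sum_iu_i\lambda^{(i)}-\sum_{i<j}(u_i-u_j)\,r_{ij}.$$
These are the operators of [FMTV] and [TV1].

The qDD operators of [TV1], [EV] commute with this $\widehat\nabla$. Each of them has the form $YQ_\varpi$, where $Y$ is holomorphic in $z$, rational in $\lambda$, and satisfies $Y(z;\lambda/\tau)=1+\sum_{m\ge1}\tau^mY_m$. We show that every such $Y$ commuting with $\widehat\nabla$ is a scalar independent of $z$.

Take $\lambda$ generic, and assume that $Y_1,\dots,Y_{m-1}$ are constant scalars. The terms of order $\tau^{m-1}$ show that $Y_m$ is diagonal in the basis of tensor products of weight vectors. The diagonal terms of order $\tau^m$ show that $Y_m$ is constant in $z$. The residues of the terms of order $\tau^m$ show that $Y_m$ commutes with all $\Omega^{(ij)}$. It remains to check that the nonzero matrix entries of the $\Omega^{(ij)}$ connect the basis.

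Let $(\nu_i)$ and $(\nu_i')$ be two tuples of weights with sum $\nu$, and suppose $\nu_i\neq\nu_i'$. These two weights are conjugate and distinct, so they lie in no common closed Weyl chamber. Hence some root $\alpha$ has $\alpha(\nu_i)=-1$ and $\alpha(\nu_i')=1$. For some $j$ we then have $\alpha(\nu_j')<\alpha(\nu_j)$, so that $\alpha(\nu_j)=1$ or $\alpha(\nu_j')=-1$. In the first case, pass from $(\nu_i,\nu_j)$ to $(\nu_i+\alpha,\nu_j-\alpha)$. In the second, pass from $(\nu'_i,\nu'_j)$ to $(\nu_i'-\alpha,\nu_j'+\alpha)$. Either step decreases $\sum_l|\nu_l-\nu_l'|^2$. This proves part 1.

Let $\Phi=A_{k-1}$. The rational statements follow from part 1 and Proposition 5.1. By (1.3), on $W'[\nu]$ we have, up to scalar terms,
$$\widehat\nabla_u=\kappa\,\partial_u^z-\sum_a\lambda_au^{(a)}+\sum_{\beta>0}\beta(u)f(\beta(z))\,C_\beta+\frac12\sum_{a<b}\big[u^{(a)},\Omega^{(ab)}\big].$$
This is the trigonometric DD operator [TV3], [TL2].

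By Theorem 3.2, $R_{ab}(t)$ acts on $W'_a\otimes W'_b$ as a $\mathfrak g'$-invariant operator satisfying
$$R(t)\Big(t\,x^{(a)}-\tfrac12\big[x^{(a)},\Omega\big]\Big)=\Big(t\,x^{(a)}+\tfrac12\big[x^{(a)},\Omega\big]\Big)R(t),\qquad x\in\mathfrak g'.$$
This equation characterizes the Yangian $R$-matrix up to a scalar.

Finally, let $\varpi$ be the projection of $\varepsilon_a$, and put $\lambda_{ab}=\lambda_a-\lambda_b$. A shortest walk from $\mathcal A_0-\varpi$ to $\mathcal A_0$ crosses one wall for each $b\neq a$. It gives
$$Q_\varpi=\big(R_{ak}(\lambda_{ak})\cdots R_{a,a+1}(\lambda_{a,a+1})\big)^{-1}\,g_{-\varpi}\;R_{1a}(\lambda_{1a}-\kappa)\cdots R_{a-1,a}(\lambda_{a-1,a}-\kappa)\;T_\varpi .$$
This is the qKZ operator. ∎

*Remark.* When both root systems have type $A$, the subspaces $W[\nu]$ and $W'[\nu]$ in Theorem 5.2 can be chosen to coincide. One recovers the version of [TV2] in anticommuting variables [TU], up to scalar factors.

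*Remark.* The differential equations for arbitrary finite-dimensional $\mathfrak g$-modules also occur, which matters for $E_8$. By the Parthasarathy–Ranga Rao–Varadarajan theorem [Ku], every irreducible finite-dimensional $\mathfrak g$-module is the lowest piece of a $\widehat{\mathfrak g}$-submodule in a tensor product of level one modules. Divide the $n$ factors into consecutive groups, and take $z$ and $u$ constant on each group. The roots $\beta$ within a group drop out, and the computation in part 1 applies to the diagonal currents of the groups.

*Remark.* We expect $\widehat\nabla$ and $Q$ to be the quantum connection and the shift operators for instantons with gauge algebra $\mathfrak g$ on the resolved Kleinian singularity of type $\Psi$; compare [MOb], [MOk], [BFN]. The symmetry between $\Phi$ and $\Psi$ would then extend the symmetry between two $A$-type surfaces discussed in [NO]. This interpretation is neither proved nor used here.

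## References

[AGW] A. Appel, S. Gautam and C. Wendlandt, *The R-matrix of the affine Yangian*, preprint (2023).

[BFN] A. Braverman, M. Finkelberg and H. Nakajima, *Instanton moduli spaces and W-algebras*, arXiv:1406.2381.

[BM] E. Bodish and I. Motorin, *A Kohno–Drinfeld theorem for ιquantum Weyl groups*, arXiv:2608.06473.

[C] I. Cherednik, *Quantum Knizhnik–Zamolodchikov equations and affine root systems*, Comm. Math. Phys. **150** (1992), 109–136.

[DLMN] C. Dong, H. Li, G. Mason and S. P. Norton, *Associative subalgebras of the Griess algebra and related topics*, in: The Monster and Lie Algebras, de Gruyter, 1998.

[EP] L. Eberhardt and T. Procházka, *The matrix-extended $W_{1+\infty}$ algebra*, arXiv:1910.00041.

[EV] P. Etingof and A. Varchenko, *Dynamical Weyl groups and applications*, Adv. Math. **167** (2002), 74–127.

[FJM] B. Feigin, M. Jimbo and E. Mukhin, *The $(\mathfrak{gl}_m,\mathfrak{gl}_n)$ duality in the quantum toroidal setting*, Comm. Math. Phys. **367** (2019), 455–481.

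[FMTV] G. Felder, Y. Markov, V. Tarasov and A. Varchenko, *Differential equations compatible with KZ equations*, Math. Phys. Anal. Geom. **3** (2000), 139–177.

[GKO] P. Goddard, A. Kent and D. Olive, *Unitary representations of the Virasoro and super-Virasoro algebras*, Comm. Math. Phys. **103** (1986), 105–119.

[JLa] C. Jiang and C. H. Lam, *Level-rank duality for vertex operator algebras of types B and D*, arXiv:1703.04889.

[JLi] C. Jiang and Z. Lin, *Tensor decomposition, parafermions, level-rank duality, and reciprocity law for vertex operator algebras*, arXiv:1406.4191.

[Ka] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., AMS, 1998.

[Ko] B. Kostant, *Eigenvalues of a Laplacian and commutative Lie subalgebras*, Topology **3**, suppl. 2 (1965), 147–159.

[Ku] S. Kumar, *Proof of the Parthasarathy–Ranga Rao–Varadarajan conjecture*, Invent. Math. **93** (1988), 117–130.

[LM] J. M. Landsberg and L. Manivel, *A universal dimension formula for complex simple Lie algebras*, Adv. Math. **201** (2006), 379–407.

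[MOb] D. Maulik and A. Oblomkov, *Quantum cohomology of the Hilbert scheme of points on $A_n$-resolutions*, J. Amer. Math. Soc. **22** (2009), 1055–1091.

[MOk] D. Maulik and A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque **408** (2019).

[NO] N. Nekrasov and A. Okounkov, *Membranes and sheaves*, Algebr. Geom. **3** (2016), 320–369.

[TL1] V. Toledano Laredo, *A Kohno–Drinfeld theorem for quantum Weyl groups*, Duke Math. J. **112** (2002), 421–451.

[TL2] V. Toledano Laredo, *The trigonometric Casimir connection of a simple Lie algebra*, J. Algebra **329** (2011), 286–327.

[TU] V. Tarasov and F. Uvarov, *Duality for Knizhnik–Zamolodchikov and dynamical operators*, SIGMA **16** (2020), 035.

[TV1] V. Tarasov and A. Varchenko, *Difference equations compatible with trigonometric KZ differential equations*, Int. Math. Res. Notices (2000), no. 15, 801–829.

[TV2] V. Tarasov and A. Varchenko, *Duality for Knizhnik–Zamolodchikov and dynamical equations*, Acta Appl. Math. **73** (2002), 141–154.

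[TV3] V. Tarasov and A. Varchenko, *Dynamical differential equations compatible with rational qKZ equations*, Lett. Math. Phys. **71** (2005), 101–108.

[Z] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. **9** (1996), 237–302.
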